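\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{porism*}{Porism}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}

\begin{document}
\thispagestyle{empty}
\title{Rectangular pegs from a twist of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Greene and Lobb that a smooth Jordan curve inscribes rectangles of all aspect ratios.
It uses an area-preserving twist along the curve and Brouwer's no-retraction theorem, and it needs no result about Lagrangian embeddings.
\end{abstract}

\maketitle

We prove the following theorem of Greene and Lobb \cite{GL1} using calculus, linear algebra, and the classical theorems of Schoenflies and Brouwer.

\begin{thm*}
Let $\gamma \subset \C$ be a smooth Jordan curve. Then each similarity class of rectangles has a member with all four vertices on $\gamma$.
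\end{thm*}

\begin{proof}
Fix $0<\phi<\pi$ and put $k=(e^{i\phi}-1)/2$. The linear map
\[
\Theta \colon \C^2 \to \C^2 \colon (z,w) \mapsto \big(z+k(z-w),\; w-k(z-w)\big)
\]
preserves $z+w$ and multiplies $z-w$ by $e^{i\phi}$, so it turns the segment $zw$ through the angle $\phi$ about its midpoint. If $z\neq w$, then the segment and its image are the diagonals of a rectangle, and they meet at angle $\phi$. It therefore suffices to find $z \ne w$ on $\gamma$ with $\Theta(z,w)\in\gamma\times\gamma$. We will obtain them as a limit of pairs on which a twist along $\gamma$ acts in the same way as $\Theta$.

\smallskip
\noindent{\em The twists.}
Translate and scale so that the closed region $D$ bounded by $\gamma$ has area $2\pi$ and contains $0$ in its interior. The smooth Schoenflies theorem provides a diffeomorphism $g$ of $\C$, equal to the identity outside a compact set, which carries the closed unit disk onto $D$ (see \cite[\S 8.3 and \S 9.3]{hirsch}). The curves $g(\{|z|=r\})$, $r>0$, foliate $\C\setminus\{g(0)\}$. Let $2\pi H(p)$ be the area enclosed by the leaf through $p$. Then $H$ is smooth with nowhere zero gradient, $\gamma=\{H=1\}$, $\C \setminus D=\{H>1\}$, and $H(p)=|p|^2/2$ for large $|p|$.

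The vector field $X=i\nabla H$ is divergence-free and tangent to the leaves. Let $f^t$ denote its flow. By the coarea formula, the time it takes to go once around the leaf $\{H=h\}$ is
\[
\int_{\{H=h\}} \frac{d\ell}{|\nabla H|}=\frac{d}{dh}\,\mathrm{Area}\{H\le h\}=2\pi .
\]
Thus every orbit has least period $2\pi$.

For each $n\geq 1$, choose a smooth nondecreasing function $\rho_n \colon \R\to\R$ that vanishes exactly on $(-\infty,1]$ and equals $2\pi-1/n$ on $[1+1/n,\infty)$. The field $\rho_n(H)X$, extended by zero at $g(0)$, is smooth and divergence-free. It vanishes on $D$, and it equals $i(2\pi-1/n)p$ for large $|p|$. Its time-one map
\[
\psi_n(p)=f^{\rho_n(H(p))}(p)
\]
has no fixed point outside $D$, since $0<\rho_n(H)<2\pi$ there. By Proposition~\ref{prop:pair} below, there are points $z_n\neq w_n$ with $(\psi_n(z_n),\psi_n(w_n))=\Theta(z_n,w_n)$. Writing $a_n=\rho_n(H(z_n))$ and $b_n=\rho_n(H(w_n))$, this says that
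\begin{equation}\label{eq:pair}
f^{a_n}(z_n)-z_n \;=\; k(z_n-w_n) \;=\; w_n-f^{b_n}(w_n).
\end{equation}
Both points are moved by $\psi_n$, so both lie outside $D$. The equations are symmetric in the two points, so we may assume that $H(z_n)\geq H(w_n)$. Then $0<b_n\le a_n<2\pi$.

\smallskip
\noindent{\em The limit.}
There is a radius $r$, independent of $n$, such that $\psi_n(p)=e^{-i/n}p$ for $|p|>r$. Hence $\psi_n$ preserves the disk $|p|\le r$, and the function $E_n(p)=\psi_n(p)-e^{-i/n}p$ is supported in this disk and bounded by $2r$. By \eqref{eq:pair},
\[
(e^{i\phi}-e^{-i/n})(z_n-w_n)=E_n(z_n)-E_n(w_n).
\]
The first factor is bounded away from zero. So $z_n-w_n$ is bounded, and at least one of $z_n, w_n$ lies in the disk. We may therefore pass to a subsequence along which
\[
z_n\to z,\quad w_n\to w,\quad a_n\to a,\quad b_n\to b,\quad v_n:=\frac{z_n-w_n}{|z_n-w_n|}\to v .
\]
In the limit, $H(z),H(w)\geq 1$ and $(f^a(z),f^b(w))=\Theta(z,w)$.

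Suppose that $z\neq w$. Then $f^a(z)\neq z$, so $b\le a<2\pi$. For large $n$ we thus have $a_n,b_n<2\pi-1/n$, which places $H(z_n)$ and $H(w_n)$ between $1$ and $1+1/n$. Hence $z$ and $w$ lie on $\gamma$. So do $f^a(z)$ and $f^b(w)$, and we have found the rectangle.

\smallskip
\noindent{\em The limit does not collapse.}
It remains to exclude the case $z=w$. In this case $f^a(z)=f^b(z)=z$, so $a,b\in\{0,2\pi\}$ and $f^a=f^b=\mathrm{id}$. Consequently
\[
f^{a_n}(z_n)-z_n=\int_0^{a_n-a}X(f^t(z_n))\,dt=(a_n-a)\big(X(z)+o(1)\big),
\]
and likewise for $w_n$. Dividing \eqref{eq:pair} by $|z_n-w_n|$ gives
\[
\frac{a_n-a}{|z_n-w_n|}\big(X(z)+o(1)\big)\;=\;kv_n\;=\;\frac{b-b_n}{|z_n-w_n|}\big(X(z)+o(1)\big).
\]
Since $X(z)$ and $kv$ are nonzero, the two fractions converge to the same real number $c\neq0$, and $cX(z)=kv$. In particular, $a_n-a$ and $b_n-b$ have opposite signs for large $n$. As $a_n,b_n\in(0,2\pi)$, this rules out both $a=b=0$ and $a=b=2\pi$. Since $a\geq b$, we conclude that $a=2\pi$, and so $c<0$. On the other hand, $c\nabla H(z)=-ikv$, and pairing with the unit vector $v$ gives
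\[
0<\tfrac12\sin\phi=\mathrm{Re}(-ik)=c\,\langle\nabla H(z),v\rangle
=c\lim_{n\to\infty}\frac{H(z_n)-H(w_n)}{|z_n-w_n|}\le 0 .
\]
This contradiction completes the proof.
\end{proof}

The same argument recovers a further case of the main theorem of \cite{GL2}.

\begin{porism*}
A smooth Jordan curve contains the vertices of a similar copy of any given isosceles trapezoid.
\end{porism*}

\noindent
Indeed, one diagonal $zw$ of the trapezoid is carried to the other by a rotation through some $\phi\in(0,\pi)$ about a point $(1-t)z+tw$ with $0<t<1$. Redefine $\Theta$ to be this operation. It still has eigenvalues $1$ and $e^{i\phi}$, and it is unitary for the form $(1-t)|z|^2+t|w|^2$. The proof of Proposition~\ref{prop:pair} applies once the inner product on $V$ and the terms of $S$ are given the same weights. In \eqref{eq:pair}, the left and right sides get divided by $2t$ and $2(1-t)$, and these positive factors do not affect the rest of the argument. (To arrange $H(z_n)\ge H(w_n)$, pass to a subsequence and exchange $t$ with $1-t$ if necessary.)

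\section{Rotated pairs.}
Here we supply the pairs $(z_n,w_n)$. The curve plays no further role.

\begin{prop}\label{prop:pair}
Let $0<\phi<\pi<\beta<2\pi$, and let $D\subset\C$ be a smoothly embedded closed disk with $0$ in its interior. Let $Y$ be a smooth divergence-free vector field on $\C$ that vanishes on $D$ and satisfies $Y(p)=i\beta p$ for large $|p|$. If the time-one map $\psi$ of $Y$ has no fixed point outside $D$, then there exist $z\neq w$ such that
\[
(\psi(z),\psi(w))=\Theta(z,w).
\]
\end{prop}

\noindent
One may read this as an intermediate value theorem: the flow turns segments near the origin through the angle $0$ and segments near infinity through the angle $\beta$, and the conclusion is that it turns some segment through $\phi$ about its midpoint.

We deduce it from two lemmas. The first describes a short step of the flow by means of a function on the plane.

\begin{lem}\label{lem:gen}
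Under the hypotheses of Proposition~\ref{prop:pair}, let $\sigma$ be the time-$1/N$ map of $Y$, and put $\kappa=2\tan(\beta/2N)$. If the integer $N\geq 3$ is large enough, then there is a smooth function $s\colon\C\to[0,\infty)$ such that $s=0$ on $D$, $\nabla s(m)=\kappa m$ for large $|m|$, and
\begin{equation}\label{eq:gen}
q=\sigma(p)\quad\Longleftrightarrow\quad q-p=i\,\nabla s\Big(\frac{p+q}{2}\Big).
\end{equation}
\end{lem}

The second is a finite-dimensional case of Rabinowitz's linking theorem \cite{rabinowitz}.

\begin{lem}\label{lem:link}
Let $C$ be a self-adjoint operator on a finite-dimensional Euclidean space $V$. Suppose that $\kappa>0$ is not an eigenvalue of $C$, and that $C$ has an eigenvalue $\lambda \in (0,\kappa)$. If $S\colon V\to[0,\infty)$ is smooth, vanishes near $0$, and has $\nabla S(x)-\kappa x$ bounded, then there exists $x\in V$ with
\[
Cx=\nabla S(x)\neq0 .
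\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
Take $\sigma$, $\kappa$, and $s$ from Lemma~\ref{lem:gen}, with $N$ odd. Give $V=(\C^2)^N$ its standard Euclidean structure, and let $S(x)$ be the sum of the values of $s$ on the $2N$ complex coordinates of $x$. This function meets the requirements of Lemma~\ref{lem:link}.

The map $\Theta$ is unitary, since it has the orthogonal eigenvectors $(1,1)$ and $(1,-1)$ with eigenvalues $1$ and $e^{i\phi}$. Hence the shift
\[
T\colon V\to V\colon (u_1,\dots,u_N)\mapsto(u_2,\dots,u_N,\Theta u_1)
\]
is unitary as well. We have $Tu=\zeta u$ exactly when $u_j=\zeta^{j-1}u_1$ for all $j$ and $\Theta u_1=\zeta^Nu_1$. So the eigenvalues of $T$ are the $N$-th roots of $1$ and of $e^{i\phi}$. They do not include $-1$, because $N$ is odd. The Cayley transform
\[
C=-2i\,(T-1)(T+1)^{-1}
\]
is therefore defined and self-adjoint, and its eigenvalues are the numbers
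\[
2\tan(\theta/2),\qquad -\pi<\theta<\pi,\quad e^{iN\theta}\in\{1,e^{i\phi}\}.
\]
The angle $\theta=\phi/N$ gives an eigenvalue in $(0,\kappa)$. The angle $\theta=\beta/N$ does not occur, so $\kappa$ is not an eigenvalue.

Let $x$ be the point given by Lemma~\ref{lem:link}, and set $u=2(T+1)^{-1}x$. Then
\[
Tu-u=iCx=i\,\nabla S\Big(\frac{u+Tu}{2}\Big)\neq0 .
\]
By \eqref{eq:gen}, $Tu$ is obtained by applying $\sigma$ to every coordinate of $u$. Writing $u_1=(z,w)$, we get $\Theta(z,w)=(\sigma^N(z),\sigma^N(w))=(\psi(z),\psi(w))$. If $z=w$, then $\psi(z)=z$, so $z\in D$ and $\sigma(z)=z$. Every coordinate of $u$ then equals $z$, contrary to $Tu\neq u$.
\end{proof}

Both lemmas are standard in kind, and their proofs are short.

\begin{proof}[Proof of Lemma~\ref{lem:gen}]
The derivative of $Y$ is bounded, so for large $N$ we have $\|d\sigma-\mathrm{id}\|\le1$ everywhere. The midpoint map $\mu(p)=(p+\sigma(p))/2$ then differs from the identity by a $\frac12$-Lipschitz map, so it is a diffeomorphism of $\C$. Write $p=x+iy$ and $\sigma(p)=x'+iy'$, and consider the $1$-form
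\[
\alpha=\big\langle -i(\sigma(p)-p),\,d\mu\big\rangle=\tfrac12\big[(y'-y)\,d(x+x')-(x'-x)\,d(y+y')\big].
\]
Since $\sigma$ preserves area, $d\alpha=dx\wedge dy-dx'\wedge dy'=0$. Hence $\alpha=d(s\circ\mu)$ for a smooth function $s$ with $s(0)=0$. That is,
\[
\sigma(p)-p=i\,\nabla s(\mu(p))\quad\text{for all } p\in\C.
\]
This is the forward implication in \eqref{eq:gen}. The converse follows because $\mu$ is onto and a pair of points is determined by its midpoint and its difference.

The critical points of $s$ are the images under $\mu$ of the fixed points of $\sigma$. A point fixed by $\sigma$ is fixed by $\psi$, so the critical set is $\mu(D)=D$. In particular, $s=0$ on $D$. For large $|p|$ we have $\sigma(p)=e^{i\beta/N}p$, which gives $\nabla s(m)=\kappa m$ for large $|m|$. As $\kappa>0$, the function $s$ attains a minimum. It does so at a critical point, so $s\geq0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:link}]
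Put $F(x)=\frac12\langle Cx,x\rangle-S(x)$. It suffices to find a critical point with $F(x)>0$, since $S\geq0$ then forces $Cx\neq0$.

Split $V=V_-\oplus V_+$ according to the nonpositive and the positive eigenvalues of $C$. Let $e\in V_+$ be a unit eigenvector for $\lambda$, and let $W=V_-\oplus\R e$. Because $S$ vanishes near $0$, there are $r,c>0$ such that
\[
F\geq c\quad\text{on the sphere}\quad \Sigma=\{x\in V_+ : |x|=r\}.
\]
On $V_-$ we have $F\le0$, and on $W$ we have $F(x)\le\frac12(\lambda-\kappa)|x|^2+O(|x|)$. So for a large $R>r$, the function $F$ is nonpositive on the boundary $\partial B$, taken in $W$, of the half-ball
\[
B=\{x\in W : |x|\le R,\ \langle x,e\rangle\geq0\}.
\]

Suppose that $F$ has no critical point in $\{F\geq c\}$. Since $\nabla F(x)=(C-\kappa)x+O(1)$ and $C-\kappa$ is invertible, $|\nabla F(x)|\to\infty$ as $|x|\to\infty$. Hence $|\nabla F|\geq\delta$ on $\{F\geq c\}$ for some $\delta>0$. Choose a smooth function $\chi\colon\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[c,\infty)$. The field $-\chi(F)\nabla F$ grows at most linearly, so its flow exists for all time. This flow fixes $\partial B$ pointwise, never increases $F$, and decreases $F$ at rate at least $\delta^2$ while $F\geq c$. As $F$ is bounded on $B$, flowing for long enough gives a continuous map
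\[
\eta\colon B\to \{F<c\}\subset V\setminus\Sigma
\]
that is the identity on $\partial B$.

Now define $P\colon V\to W$ by $P(x_-+x_+)=x_-+|x_+|e$, where $x_\pm\in V_\pm$. It fixes $B$ pointwise, and $P^{-1}(re)=\Sigma$. Thus $P\circ\eta\colon B\to W$ is the identity on $\partial B$ and misses the interior point $re$ of the convex body $B$. Composing with radial projection from $re$ retracts $B$ onto $\partial B$, which contradicts Brouwer's theorem.
\end{proof}

\section{Discussion.}
The subject goes back to a question of Toeplitz from 1911: must a continuous Jordan curve pass through the four corners of a square? Matschke's survey \cite{matschke} covers the first century of work on it. Vaughan found a rectangle, of uncontrolled shape, on every Jordan curve by recording the midpoint and length of each chord \cite{meyerson}. In 2018 and 2019, Hugelmeyer recorded the direction of the chord as well, and he obtained at least a third of all angles $\phi$ on every smooth curve \cite{hug1,hug2}. The description of a rectangle as a chord together with its rotated copy comes from this line of work.

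In 2020, Greene and Lobb proved the theorem \cite{GL1}. They observed that the rotation $\Theta$ is symplectic and that $\gamma\times\gamma$ is Lagrangian. From a curve lacking the desired rectangle they built, by an equivariant smoothing, an embedded Lagrangian Klein bottle in $\C^2$. A deep theorem of Shevchishin and Nemirovski says that none exists \cite{shev,nem}. Their observation about $\Theta$ is essential to us too, and it appears above as the fact that $T$ is unitary. Later that year they treated all cyclic quadrilaterals \cite{GL2}. That proof is brief, but it depends on the theorem of Polterovich and Viterbo that embedded Lagrangian tori in $\C^2$ have minimal Maslov number $2$.

In 2024, two further proofs appeared, both aimed at rougher curves. Greene and Lobb constructed a Floer homology generated by inscribed rectangles \cite{GL3}. Asano and Ike used microlocal sheaf theory to obtain every rectangle on every rectifiable curve \cite{AI}. In 2026, the Floer-theoretic approach was extended to isosceles trapezoids \cite{barber}, and it yielded a set of angles of positive measure on an arbitrary Jordan curve \cite{GL4}.

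Each of these proofs of the theorem rests on a hard result about Lagrangian embeddings or on a substantial homological theory. The proof given here needs neither, and it involves no surgery, transversality, or infinite-dimensional analysis. In exchange, it does not reach general cyclic quadrilaterals or rectifiable curves.

Our tools are borrowed from the variational theory of periodic orbits. Hamiltonians that vanish inside a hypersurface, change rapidly near it, and are quadratic at infinity were combined with a linking argument by Hofer and Zehnder \cite{HZ}, following Viterbo's proof of the Weinstein conjecture in $\R^{2n}$. Jin and Lu adapted that method to orbits which close up only after a linear symplectic map is applied \cite{JL}. The principle that an eigenvalue lying between the slopes at zero and at infinity forces a nontrivial solution is that of Amann and Zehnder \cite{AZ}. The function $s$ is Poincar\'e's generating function. Cutting a flow into short steps to reach finite dimensions is Chaperon's method of broken geodesics \cite{chaperon}, and the Cayley transform of a twisted cyclic shift appears in Givental's version of it \cite{givental}.

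What we believe to be new is the reduction of the peg problem to a twist of the plane that stops just short of a full turn, together with the sign argument that prevents collapse. The recurring difficulty in this problem is to separate true rectangles from those shrunk to a point. Stopping short of a full turn confines the degenerate solutions to $D$, where $F$ vanishes, so any positive critical value gives a pair of distinct points. Such pairs could collapse in the limit only if the outer point made almost a full turn, and so slipped slightly backward, while the inner point crept slightly forward. That motion turns the segment between them clockwise, whereas $\Theta$ turns it counterclockwise by less than $\pi$.

\end{document}
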